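\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Schwarzschild Masses and Radii Determine the Equation of State in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Negi proposed to express the central (surface) energy-density of a static fluid sphere through its Schwarzschild mass $M$ and radius $R$, by means of the average density. One pair $(M,R)$ does not fix these densities. We prove that the pairs $(M,R)$ of an equilibrium sequence fix the whole equation of state (EOS) up to the largest central pressure of the sequence, and hence the densities and interior metric of every member. No central pressures are given, and the EOS is only required to be monotone, so any number of phase transitions is allowed. If the surface density is positive, no further information is needed. If it vanishes, it suffices either that the EOS be known on an arbitrarily short interval of low pressures, or that it be asymptotically polytropic at zero pressure with an unknown index $n<5$. This proves uniqueness for the inverse stellar structure problem of Gerlach and Lindblom in these classes. The proof uses an exact integral identity for two stars with the same exterior, together with a maximum principle.
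\end{abstract}

\section{Motivation}

In units with $G=c=1$, a static sphere of perfect fluid with energy-density $E$ and pressure $P$ has the line element
\begin{equation}
ds^2=e^{\nu(r)}dt^2-e^{\lambda(r)}dr^2-r^2d\Omega^2 .
\end{equation}
Outside the surface $r=R$ one has $e^\nu=e^{-\lambda}=1-2M/r$. The exterior therefore supplies just two numbers, $M$ and $R$, whereas the central and surface densities, $E_0$ and $E_R$, are measured locally in the fluid.

Negi \cite{Negi} proposed to define these densities through the exterior quantity $E_{\rm ave}=3M/4\pi R^3$. His argument rests on particular solutions in which $E_{\rm ave}$ is a multiple of $E_0$ or of $E_R$, and it excludes regular solutions in which a positive $E_R$ is linked to $E_0$. The multiple, however, depends on the matter. A homogeneous sphere has $E_0=E_{\rm ave}$, while Tolman's VII solution \cite{Tolman} with $E_R=0$ and the same $M$ and $R$ has $E_0=5E_{\rm ave}/2$. If the matter is unknown, one has to ask whether the exteriors of a whole equilibrium sequence determine the interiors.

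This is the inverse stellar structure problem. Gerlach \cite{Gerlach} and Lindblom \cite{L92} gave procedures for deducing the EOS from the mass-radius curve. In Lindblom's procedure the EOS is known at low pressure. It is extended step by step by integrating inwards through the known envelope and approximating the remaining small core by a series. Spectral methods \cite{LI,L14} and accurate fitting formulae \cite{OSP,SL} have followed. The correspondence between EOSs and mass-radius curves is commonly described as one-to-one \cite{OSP,SL,BBT}. Lindblom himself noted, however, that the argument ``falls short of being a rigorous proof'' \cite{L98}, and we know of no later proof.

Uniqueness for ordinary differential equations does not settle the question, because the unknown is a coefficient of the equations and the central pressures are not among the data. Moreover, a phase transition can give the curve a cusp or infinite curvature \cite{L98}. The proof of our uniqueness theorem (Theorem \ref{main} in sec.~3) differentiates neither the curve nor the function $E(P)$.

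\section{Methodology}

By an EOS we mean a non-decreasing function $E(P)>0$ on $P>0$ for which the enthalpy
\begin{equation}
h(P)=\int_0^P\frac{d\tilde P}{E(\tilde P)+\tilde P}
\end{equation}
is finite. At a jump we take $E$ to be continuous from the left. The range of $h$ is an interval $[0,h_\infty)$ with $h_\infty\le\infty$. Following \cite{L92}, we regard $\rho=4\pi E$ and $p=4\pi P$ as functions of $h$. Then $p$ is locally Lipschitz and $dp/dh=\rho+p$, so $p(h)$ determines the EOS. Statements about derivatives of locally Lipschitz functions, including uniform bounds, are meant almost everywhere.

The TOV equations \cite{Tolman,OV} read
\begin{equation}\label{tov}
h'=-\frac{m+pr^3}{r(r-2m)},\qquad m'=\rho r^2 .
\end{equation}
A \emph{star} is a Lipschitz solution on a finite interval $[0,R]$ with $m(0)=0$, $2m<r$ for $r>0$, $h(0)=h_c\in(0,h_\infty)$ and $h(R)=0$. Its Schwarzschild mass is $M=m(R)$. For a level $\bar h\in[0,h_c)$, the \emph{core} is the region $h\ge\bar h$. We denote its radius and mass by $\bar r$ and $\bar m$, and put $\bar p=p(\bar h)$.

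With $\mu=m/r^3$, $N=e^{-\lambda}=1-2\mu r^2$ and $z=(\mu+p)/N$, eq.(\ref{tov}) gives
\begin{equation}\label{basic}
h'=-rz,\quad r\mu'=\rho-3\mu,\quad N'=2r(\mu-\rho),\quad N=\frac{1+2r^2p}{1+2r^2z}.
\end{equation}
The density does not increase outwards, so $\rho/3\le\mu\le\rho(h_c)/3$ and $\mu'\le0$. From eq.(\ref{basic}) we find $(\frac12r^2Nz^2)'=rz(\rho+p-2\mu-r^2Nz^2)$. Adding $p'=-rz(\rho+p)$ removes the density:
\begin{equation}\label{key}
\left(\tfrac12r^2Nz^2+p\right)'=-rz\left(2Nz-2p+r^2Nz^2\right).
\end{equation}
This cancellation is what allows a discontinuous EOS.

We need three lemmas. The first shows that a core of small mass has a central enthalpy close to $\bar h$.

\begin{lemma}\label{mass}
Fix an EOS and levels $0\le\bar h<\eta_1<h_\infty$. There is $m_{\min}>0$ such that $\bar m\ge m_{\min}$ for every star with $h_c>\eta_1$.
\end{lemma}

\begin{proof}
We first recall Buchdahl's estimate \cite{Buchdahl}. By eq.(\ref{basic}), the quantity $e^{-h}\sqrt N z=\sqrt N(e^{-h})'/r$ has derivative $e^{-h}\mu'/\sqrt N\le0$. Also $N(x)\le1-2\mu(r)x^2$ for $x\le r$. Integrating $(e^{-h})'$ from $0$ to $r$ therefore gives
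\[
e^{-h}-e^{-h_c}\ge e^{-h}\sqrt Nz\,\frac{1-\sqrt N}{2\mu}.
\]
Since $Nz\ge\mu$, it follows that
\begin{equation}\label{buch}
N^{-1/2}\le3-2e^{h-h_c}\le3-2e^{h-h_\infty}\le3 .
\end{equation}

Choose $\eta_2\in(\eta_1,h_\infty)$ with $3-2e^{\eta_2-h_\infty}<e^{(\eta_2-\eta_1)/2}$. This is possible whether $h_\infty$ is finite or not. Put $W=2\rho(\eta_2)+p(\eta_2)$, and suppose that $\mu>W$ at the level $\eta_1$. Then $h_c>\eta_2$, because $\mu\le\rho(h_c)/3$. On $[\eta_1,\eta_2]$ we have $\mu>W$, so
\[
\frac{d\ln N}{dh}=-\frac{2(\mu-\rho)}{\mu+p}\le-1 .
\]
This contradicts eq.(\ref{buch}) at $h=\eta_2$.

Hence $\mu\le W$ and $z\le9(W+p(\eta_1))$ wherever $h\le\eta_1$. Let $r_0$ be the radius at the level $\eta_0=(\bar h+\eta_1)/2$. Integrating $h'=-rz$ gives $\eta_1-\eta_0\le\frac92(W+p(\eta_1))r_0^2$. Thus $r_0$ is bounded below, and so is $\bar m\ge\rho(\eta_0)r_0^3/3$. \qed
\end{proof}

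For $0\le n<5$ let $\Theta$ be the Lane--Emden function, the unique solution of
\begin{equation}\label{LE}
\Theta'=-\xi Z,\qquad Z=\xi^{-3}\int_0^\xi\Theta^nx^2\,dx,\qquad\Theta(0)=1 .
\end{equation}
It has a finite first zero $\xi_n$ \cite{Chandra}. On $[0,\xi_n]$ we have $Z>0$, $Z(0)=1/3$ and $\xi Z'=\Theta^n-3Z$. Zeroth powers are read as $1$. From now on a prime means $d/d\xi$.

We say that an EOS has \emph{index $n$ at the level $\bar h$} if
\begin{equation}\label{index}
\rho+3p\sim K(h-\bar h)^n\quad\mbox{as }h\downarrow\bar h,\qquad K>0,\quad0\le n<5 .
\end{equation}
A monotone function has right-hand limits, so \emph{every EOS has index $0$ at every level $\bar h>0$}. It also has index $0$ at $\bar h=0$ if $E(0+)>0$. If $E\sim CP^{n/(n+1)}$ as $P\to0$, then $h\sim(n+1)P^{1/(n+1)}/C$, and the index at $\bar h=0$ is $n$.

Given scales $\epsilon,\ell>0$, we describe a core by
\begin{equation}\label{scale}
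\xi=\frac r\ell,\quad\theta=\frac{h-\bar h}{\epsilon},\quad y=\frac{\ell^2z}{\epsilon},\quad
w=\Pi(\theta)=\frac{\ell^2}{\epsilon^2}\left[p(\bar h+\epsilon\theta)-\bar p\right],
\end{equation}
and we write $s=\epsilon\xi^2$ and $\sigma=\ell^2\bar p/\epsilon$.

\begin{lemma}\label{small}
Assume eq.(\ref{index}) and consider stars with $0<h_c-\bar h\to0$. Take any $\epsilon\sim h_c-\bar h$, and put $\ell=\bar r/\xi_n$. Then $K\ell^2\sim\epsilon^{1-n}$, the quantities $\sigma$, $w$, $w'$ are bounded, and
\begin{equation}\label{conv}
\theta\to\Theta,\qquad y\to Z,\qquad\xi y'\to\xi Z'
\end{equation}
uniformly on $[0,\xi_n]$. Moreover,
\begin{equation}\label{dPi}
d\Pi/d\theta=\theta^n-2\sigma+o(1)\quad\mbox{uniformly for }0<\theta\le2,
\end{equation}
\begin{equation}\label{data}
\bar m/\bar r^3+\bar p\sim KZ(\xi_n)\,\epsilon^n,\qquad
\bar m/\bar r+\bar p\,\bar r^2\sim\xi_n^2Z(\xi_n)\,\epsilon .
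\end{equation}
In particular, $\bar m=O(\epsilon^{(3-n)/2})$.
\end{lemma}

\begin{proof}
First take any $\ell$ with $K\ell^2\sim\epsilon^{1-n}$. Either $\bar p=0$ or $n=0$, so $\sigma$ is bounded. By eq.(\ref{index}), $\ell^2(\rho+3p)/\epsilon\to\theta^n$ uniformly for $0<\theta\le2$. Hence $d\Pi/d\theta=\ell^2(\rho+p)/\epsilon$ is bounded and $\ell^2p/\epsilon=\sigma+O(\epsilon)$. This gives eq.(\ref{dPi}), as well as $\ell^2\rho/\epsilon=\theta^n-3\sigma+o(1)$.

The function $\hat\mu=\ell^2\mu/\epsilon$ is thus bounded, and $y=(\hat\mu+\sigma+\epsilon w)/(1-2s\hat\mu)$. Uniformly for $\xi\le\min(\bar r/\ell,\xi_n+1)$ we obtain
\begin{equation}\label{approx}
\theta'=-\xi y,\quad y=\xi^{-3}\int_0^\xi\theta^nx^2dx+o(1),\quad\xi y'=\theta^n-3y+o(1).
\end{equation}
By the Arzel\`a--Ascoli theorem, any sequence has a subsequence on which the right end of this interval tends to some $\xi_*$ and $\theta$ tends uniformly to a non-negative solution of eq.(\ref{LE}). This solution is strictly decreasing and agrees with $\Theta$ up to $\min(\xi_*,\xi_n)$, so $\xi_*\le\xi_n$. The right end is therefore eventually $\bar r/\ell$, where $\theta=0$, and so $\xi_*=\xi_n$.

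Thus $\bar r/\ell\to\xi_n$, which shows that $\ell=\bar r/\xi_n$ is an admissible choice. With this choice eq.(\ref{approx}) gives eq.(\ref{conv}). Evaluating $\mu+p=\epsilon Ny/\ell^2$ at $\xi_n$ gives eq.(\ref{data}), and then $\bar m=O(\epsilon\ell)$. \qed
\end{proof}

The last lemma concerns the limiting form of the kernel in our integral identity. Define
\begin{equation}
\alpha_0=-\frac{\xi\Theta^{n+1}}Z+\frac{n-3}2\xi^3Z,\qquad
\beta_0=\frac{\xi\Theta}Z-\frac{n-1}2\xi^3,\qquad k_0=\frac{\beta_0'}{\xi Z}.
\end{equation}

\begin{lemma}\label{kernel}
For $0\le n<5$,
\begin{equation}\label{adj0}
\xi Z\beta_0'=\alpha_0+4Z\beta_0,\qquad\alpha_0'=-\Theta^n\beta_0',
\end{equation}
\begin{equation}\label{positive}
\int_0^{\xi_n}\beta_0'\,\Theta^{n+1}d\xi=\frac{5-n}2\int_0^{\xi_n}\xi^2\Theta^{n+1}d\xi>0 .
\end{equation}
Furthermore, $k_0'$ is continuous and negative on $(0,\xi_n]$, and $\xi k_0'/k_0\to-1$ as $\xi\to0$.
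\end{lemma}

\begin{proof}
Differentiation gives
\[
\beta_0'=\frac{4\Theta}Z-\frac{\Theta^{n+1}}{Z^2}-\frac{3n-1}2\xi^2
\]
and eq.(\ref{adj0}). This expression also shows that $k_0$ is $C^1$ on $(0,\xi_n]$. After an integration by parts, the left side of eq.(\ref{positive}) equals
\[
(n+1)\int_0^{\xi_n}\xi^2\Theta^{n+1}d\xi+\frac{n-1}2\int_0^{\xi_n}\xi^3(\Theta^{n+1})'d\xi .
\]
A second integration by parts gives the right side.

On $(0,\xi_n)$ we use the homology variables \cite{Chandra} in the form $S=3-\Theta^n/Z\in[0,3)$ and $V=\xi^2Z/\Theta>0$. They satisfy
\[
\xi S'=(3-S)(nV-S),\qquad\xi V'=V(2-S+V),
\]
with $S=n\xi^2/5+O(\xi^4)$ and $V=\xi^2/3+O(\xi^4)$. We have
\[
k_0=\frac{\Theta}{\xi Z^2}\Big(1+S-\frac{3n-1}2V\Big),\qquad
\xi\Big(\ln\frac{\Theta}{\xi Z^2}\Big)'=2S-V-1 .
\]
With $L=3n-1-(5n+1)S$, it follows that
\begin{equation}\label{Q}
\xi k_0'=\frac{\Theta}{\xi Z^2}\,Q,\qquad Q=-1-2S+3S^2+\tfrac12VL .
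\end{equation}
This gives the limit at the centre. At $\xi_n$ it gives $k_0'=L/(2Z)$, which is negative because there $L=-12n-4$ if $n>0$ and $L=-1$ if $n=0$.

It remains to prove $Q<0$. For $n=0$ we have $S=0$ and $Q=-1-V/2$. Let $n>0$, and put $Y=3nV/5-S$. Then
\[
\xi Y'+\Big(3-S-\frac{nV}5\Big)Y=\frac{3n}5\Big(1-\frac n5\Big)V^2>0 .
\]
The integrating factor behaves as $\xi^3$ at the centre, so $Y>0$. Thus $nV>5S/3$, and $S$ is increasing. Note also that $L\le n(3-5S)$.

Where $L\le0$, the lower bound on $V$ gives
\[
Q\le-1-2S+3S^2+\tfrac56S(3-5S)=-1+\tfrac12S-\tfrac76S^2<0 .
\]
The set where $L>0$ is empty or an initial interval. On it $S<(3n-1)/(5n+1)<\min(n,3/5)$. We claim that $nV<3S$ there. This holds near the centre, where $nV/S\to5/3$. At a first point with $nV=3S$ we would have $V<3$, and hence $\xi[\ln(V/S)]'=S+V-4<0$, which is impossible. Consequently, where $L>0$,
\[
Q\le-1-2S+3S^2+\tfrac32S(3-5S)=-1+\tfrac52S-\tfrac92S^2<0 .
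\]
This completes the proof. \qed
\end{proof}

\section{The Determination of EOSs and Interior Solutions by the Exterior Schwarzschild Data}

We group the configurations as in \cite{Negi}.

Category (A): the centre is regular and the density vanishes at the surface, $E(0+)=0$. Polytropes are examples.

Category (B): the central density is infinite. These are not stars in the sense of sec.~2 and are not used as data. We return to them in sec.~4.

Category (C): the centre is regular and $E_R=E(0+)>0$. Examples are Tolman's IV solution and strange quark stars.

Two stars, possibly with different EOSs, will be called \emph{twins} if they have the same $M$ and the same $R$.

\begin{theorem}\label{main}
Let $E_1$ and $E_2$ be EOSs and let $P_*>0$. Suppose that for every $P_0\in(0,P_*]$ there is a star of $E_1$ with central pressure $P_0$ which has a twin among the stars of $E_2$. Assume one of the following.
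\begin{itemize}
\item[(i)] $E_1(0+)>0$.
\item[(ii)] $E_1=E_2$ on some interval $(0,P_1)$ with $P_1>0$.
\item[(iii)] $E_i\sim C_iP^{n_i/(n_i+1)}$ as $P\to0$, with $C_i>0$ and $0\le n_i<5$ for $i=1,2$. If $n_1\ge3$, the central pressure of the twin tends to zero with $P_0$.
\end{itemize}
Then $E_1=E_2$ on $(0,P_*]$, and each of these stars is identical to its twin. In particular, the two have the same $E_0$, the same $E_R$ and the same interior metric.
\end{theorem}

Case (i) covers all of category (C) and places no restriction on the competing EOS. Cases (ii) and (iii) apply to category (A), and (ii) is the setting of \cite{L92,L14}. The last condition in (iii) holds whenever the two mass-radius curves agree up to an increasing reparametrization starting from zero central pressure. In all other cases the curves are compared only as sets.

The main step is a local statement. Subscripts $1$ and $2$ refer to the two EOSs.

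\begin{proposition}\label{local}
Let two EOSs satisfy $p_1(\bar h)=p_2(\bar h)$ and have indices $n_1$, $n_2$ at $\bar h$. Suppose that for every small $\epsilon>0$ there are a star of the first with $h_c=\bar h+\epsilon$ and a star of the second with $h_c=\bar h+\epsilon_2>\bar h$, whose cores have the same $\bar r$ and $\bar m$. If $\epsilon_2\to0$ as $\epsilon\to0$, then $p_1=p_2$ on an interval immediately above $\bar h$.
\end{proposition}

\begin{proof}
All limits are taken as $\epsilon\to0$.

\emph{Step 1: the leading terms agree.} The left sides of eq.(\ref{data}) are the same for both cores. The second relation shows that $\epsilon_2/\epsilon$ has a finite positive limit, and the first then forces $n_1=n_2=n$. The second relation now gives $\epsilon_2\sim\epsilon$, and the first gives $K_1=K_2$. We may therefore apply Lemma \ref{small} to both cores with the same $\epsilon$ and the same $\ell=\bar r/\xi_n$. Both cores then occupy $[0,\xi_n]$, and $\theta_1(0)=1$.

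\emph{Step 2: an exact linear system for the difference.} For either core put
\[
q=\tfrac12\xi^2Ny^2+w+2\sigma\theta,\qquad N=\frac{1+2s(\sigma+\epsilon w)}{1+2sy}.
\]
Eqs.(\ref{basic}) and (\ref{key}) become
\begin{equation}
\theta'=-\xi y,\qquad q'=-\xi\left[(2+sy)Ny^2-2\epsilon wy\right].
\end{equation}
Let $\Delta$ denote the value for the first core minus that for the second at the same $\xi$. Averaging the partial derivatives in $y$ and $w$ over the segment from $(y_2,w_2)$ to $(y_1,w_1)$, we write
\begin{align*}
\Delta\left[\tfrac12Ny^2\right]&=a\,\Delta y+\epsilon s\,\tilde a\,\Delta w,\\
\Delta\left[(2+sy)Ny^2-2\epsilon wy\right]&=b\,\Delta y+\epsilon\,\tilde b\,\Delta w .
\end{align*}
The coefficients $a,\tilde a,b,\tilde b$ are smooth functions of $(y_1,y_2,w_1,w_2,s,\epsilon,\sigma)$. At $s=\epsilon=0$ we have $a=(y_1+y_2)/2$ and $b=4a$. Since $\xi s'=2s\to0$, Lemma \ref{small} gives, uniformly,
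\begin{equation}\label{coef}
a\to Z,\qquad b\to4Z,\qquad\xi a'\to\xi Z',\qquad\xi b'\to4\xi Z',
\end{equation}
while $\tilde a$, $\tilde b$, $\xi\tilde a'$ and $\xi\tilde b'$ remain bounded.

Put $\phi=\Pi_1-\Pi_2$ and $D=[\Pi_2(\theta_1)-\Pi_2(\theta_2)]/\Delta\theta$, with $D=\Theta^n-2\sigma$ where $\Delta\theta=0$. By eqs.(\ref{conv}) and (\ref{dPi}), $D+2\sigma\to\Theta^n$ uniformly. We shall never differentiate $D$. The differences satisfy exactly
\begin{align*}
(\Delta\theta)'&=-\xi\Delta y,&
\Delta q&=\xi^2a\,\Delta y+(1+s^2\tilde a)\Delta w+2\sigma\Delta\theta,\\
(\Delta q)'&=-\xi(b\,\Delta y+\epsilon\tilde b\,\Delta w),&
\Delta w&=\phi(\theta_1)+D\Delta\theta .
\end{align*}
Let $(\alpha,\beta)$ solve the adjoint system
\begin{equation}\label{adj}
\xi a\beta'=\alpha+b\beta,\qquad\alpha'=-2\sigma\beta'-D\kappa,
\end{equation}
where $\kappa=(1+s^2\tilde a)\beta'-\epsilon\xi\tilde b\beta$. In the derivative of $\alpha\Delta\theta+\beta\Delta q$ the terms in $\Delta y$ and $\Delta\theta$ then cancel, leaving
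\begin{equation}\label{green}
(\alpha\Delta\theta+\beta\Delta q)'=\kappa\,\phi(\theta_1).
\end{equation}

\emph{Step 3: a solution with a decreasing kernel.} We construct a solution of eq.(\ref{adj}) that vanishes at the centre and for which
\[
k=\frac{\kappa}{\xi y_1}
\]
is decreasing. Near the centre we use
\[
\omega=-\frac\alpha\beta,\qquad\gamma=\frac{\xi\beta'}\beta=\frac{b-\omega}a,\qquad
\Gamma=\frac{\xi\kappa}\beta=(1+s^2\tilde a)\gamma-s\tilde b .
\]
Eq.(\ref{adj}) becomes the Riccati equation
\begin{equation}\label{ric}
\xi\omega'=(2\sigma-\omega)\gamma+D\Gamma=(\Theta^n-\omega)(4-\omega/Z)+{\cal E}(\xi,\omega),
\end{equation}
where $|{\cal E}|\le\delta$ for $0\le\omega\le2$, with a number $\delta=\delta(\epsilon)\to0$. By eq.(\ref{adj0}), $\omega_0=-\alpha_0/\beta_0$ solves this equation with ${\cal E}=0$. Both $\omega_0$ and $\gamma_0=4-\omega_0/Z$ tend to $1$ at the centre.

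Fix $\xi_0\in(0,\xi_n)$, independent of $\epsilon$, so small that on $(0,\xi_0]$
\[
\beta_0>0,\qquad|\omega_0-1|\le\tfrac1{10},\qquad|\gamma_0-1|\le\tfrac1{10},\qquad\xi k_0'/k_0\le-\tfrac12,
\]
and
\[
4+(\Theta^n-\omega-\omega_0)/Z\ge\tfrac12\quad\mbox{whenever }|\omega-\omega_0|\le\tfrac1{10}.
\]
The last condition can be met because its left side is at least $7/10$ at $\xi=0$. The difference $X=\omega-\omega_0$ obeys
\[
\xi X'=-\left[4+(\Theta^n-\omega-\omega_0)/Z\right]X+{\cal E},
\]
so $\xi|X|'\le-|X|/2+\delta$ as long as $|X|\le1/10$. If $2\delta<1/10$, the solution with $X=0$ at $\xi=1/j$ therefore satisfies $|X|\le2\delta$ on $[1/j,\xi_0]$. These solutions are uniformly Lipschitz on compact subsets of $(0,\xi_0]$. As $j\to\infty$, a subsequence converges to a solution on $(0,\xi_0]$ with the same bound.

For this solution $\omega\to\omega_0$ uniformly, and eq.(\ref{ric}) gives $\xi\omega'\to\xi\omega_0'$ uniformly. By eq.(\ref{coef}), $\gamma$ and $\Gamma$ tend to $\gamma_0$, and $\xi\Gamma'\to\xi\gamma_0'$, all uniformly on $(0,\xi_0]$. Define $\beta$ by $\xi\beta'=\gamma\beta$ and $\beta(\xi_0)=\beta_0(\xi_0)$, and put $\alpha=-\omega\beta$. For small $\epsilon$ we have $\gamma\ge3/4$ and $\Gamma>0$. Hence, on $(0,\xi_0]$,
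\begin{equation}\label{bounds}
|\alpha|+|\beta|\le C\xi^{3/4},\qquad0<\kappa\le C\xi^{-1/4},\qquad0<k\le C\xi^{-5/4},
\end{equation}
with $C$ independent of $\epsilon$. Since $k=\beta\Gamma/(\xi^2y_1)$ and $k_0=\beta_0\gamma_0/(\xi^2Z)$,
\[
\frac{\xi k'}k=\gamma+\frac{\xi\Gamma'}\Gamma-2-\frac{\xi y_1'}{y_1}\longrightarrow\frac{\xi k_0'}{k_0}\le-\frac12
\]
uniformly. Thus $k'<0$ on $(0,\xi_0]$ for small $\epsilon$.

On $[\xi_0,\xi_n]$, eq.(\ref{adj}) is a linear system whose bounded coefficients converge uniformly to those of eq.(\ref{adj0}). The solution extends to this interval. By Gronwall's inequality, $(\alpha,\beta)\to(\alpha_0,\beta_0)$ uniformly there, and by the equations the first derivatives converge uniformly too. The first of eqs.(\ref{adj}) expresses $k$ as a linear combination of $\alpha$ and $\beta$. Its coefficients do not contain $D$, and they converge uniformly together with their first derivatives. Hence $k'\to k_0'$ uniformly on $[\xi_0,\xi_n]$. By Lemma \ref{kernel}, for small $\epsilon$,
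\begin{equation}\label{mono}
k'<0\quad\mbox{on }(0,\xi_n].
\end{equation}
Also $\kappa\to\beta_0'$ pointwise on $(0,\xi_n]$. Dominated convergence, using eq.(\ref{bounds}), and eq.(\ref{positive}) give, for small $\epsilon$,
\begin{equation}\label{pos}
\int_0^{\xi_n}\kappa\,\theta_1^{n+1}d\xi>0 .
\end{equation}

\emph{Step 4: the maximum principle.} The two cores have the same $\bar r$, $\bar m$ and $\bar p$, so $\Delta\theta=\Delta q=0$ at $\xi_n$. At the centre $\Delta\theta$ and $\Delta q$ are bounded, while $\alpha$ and $\beta$ vanish. Integrating eq.(\ref{green}) yields the exact identity
\begin{equation}\label{identity}
\int_0^{\xi_n}\kappa(\xi)\,(p_1-p_2)\big(\bar h+\epsilon\theta_1(\xi)\big)\,d\xi=0 .
\end{equation}
This is an equation of Abel type for $p_1-p_2$. We treat it with a weighted form of the extremum argument known for fractional derivatives \cite{Luchko}.

Put $\Phi(\eta)=\int_0^\eta(p_1-p_2)(\bar h+x)\,dx$. At $h=\bar h+\eta$, eq.(\ref{index}) gives $p_i-\bar p=O(\eta^{n+1})$. Together with Step 1 this implies
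\[
\frac{d(p_1-p_2)}{dh}=(\rho_1+3p_1)-(\rho_2+3p_2)-2(p_1-p_2)=o(\eta^n).
\]
Hence $\Phi(\eta)/\eta^{n+2}\to0$ as $\eta\to0$.

Suppose that $\Phi$ does not vanish identically on any interval $(0,\eta_0]$. Choose $\epsilon$ to maximize $|\Phi(\eta)|/\eta^{n+2}$ on $(0,\eta_0]$, where $\eta_0$ is so small that eqs.(\ref{mono})--(\ref{identity}) hold for all $\epsilon\le\eta_0$. Then $\Phi(\epsilon)\ne0$, and
\[
H(\xi)=\theta_1^{n+2}-\frac{\Phi(\epsilon\theta_1)}{\Phi(\epsilon)}\ge0 .
\]
This function vanishes at both ends of $[0,\xi_n]$, and
\[
H'=-\xi y_1\Big[(n+2)\theta_1^{n+1}-\frac{\epsilon}{\Phi(\epsilon)}(p_1-p_2)(\bar h+\epsilon\theta_1)\Big].
\]
In particular $H=O(\xi^2)$ at the centre, so $kH\to0$ there by eq.(\ref{bounds}). Using eq.(\ref{identity}), an integration by parts and eq.(\ref{mono}), we obtain
\[
(n+2)\int_0^{\xi_n}\kappa\,\theta_1^{n+1}d\xi=-\int_0^{\xi_n}kH'\,d\xi=\int_0^{\xi_n}k'H\,d\xi\le0 .
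\]
This contradicts eq.(\ref{pos}). Thus $\Phi$ vanishes near $\eta=0$, and $p_1=p_2$ immediately above $\bar h$. \qed
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.} Let $h_*$ be the enthalpy of the first EOS at $P_*$. Let $\bar h$ be the largest number in $[0,h_*]$ such that $p_1=p_2$ on $[0,\bar h]$. Each $p_i$ is continuous and tends to infinity at the end of its domain, so $\bar h$ exists and both functions are defined beyond it. Suppose that $\bar h<h_*$. Take a star of $E_1$ with $h_c=\bar h+\epsilon\le h_*$, together with its twin.

We first show that their cores match. If $\bar h=0$, the cores are the stars themselves. If $\bar h>0$, both stars solve
\begin{equation}\label{inward}
\frac{dr}{dh}=-\frac{r(r-2m)}{m+p(h)r^3},\qquad\frac{dm}{dh}=\rho(h)r^2\frac{dr}{dh}
\end{equation}
with the same values $(R,M)$ at $h=0$ and the same coefficients for $h\le\bar h$. On the region $r>2m>0$ the right sides are locally Lipschitz in $(r,m)$, uniformly for such $h$. By Gronwall's inequality the solutions agree for $h\le\bar h$ as long as both exist. The radius of the first star stays away from zero on $[0,\bar h]$, so the twin cannot reach its centre there. Hence the twin has $h_c=\bar h+\epsilon_2$ with $\epsilon_2>0$, and the cores have the same $\bar r$ and $\bar m$.

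In case (ii) we have $\bar h>0$. In every case, therefore, the first EOS has an index $n$ at $\bar h$, and $n=0$ unless $\bar h=0$ and (iii) applies. If $n<3$, Lemma \ref{small} gives $\bar m\to0$ as $\epsilon\to0$. Lemma \ref{mass}, applied to the second EOS, then gives $\epsilon_2\to0$. If $n\ge3$, this limit is assumed in (iii).

The second EOS also has an index at $\bar h$. This is automatic for $\bar h>0$, and it is assumed in (iii). In case (i) with $\bar h=0$ we have $\rho_2(\epsilon_2)\ge3M/R^3\ge\rho_1(0+)$. Letting $\epsilon\to0$ gives $\rho_2(0+)>0$, so the index is $0$.

Proposition \ref{local} now extends the equality $p_1=p_2$ beyond $\bar h$, which is a contradiction. Hence $\bar h=h_*$, and $E_1=E_2$ on $(0,P_*]$. Finally, uniqueness for eq.(\ref{inward}) shows that each star and its twin have the same functions $r(h)$ and $m(h)$, and so the same centre. The metric follows from $e^{-\lambda}=1-2m/r$ and $e^\nu=(1-2M/R)e^{-2h}$. \qed

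\section{Discussion}

Theorem \ref{main} gives a precise sense in which the central and surface densities are fixed by exterior measurements, as sought in \cite{Negi}. The average density supplies the first step of this determination. Along the low-pressure end of a sequence, eq.(\ref{data}) with $\bar h=0$ gives
\begin{equation}
\frac{E_{\rm ave}}{E_0}\to3Z(\xi_n),\qquad n=\lim\frac{\ln E_{\rm ave}}{\ln(M/R)}.
\end{equation}
For category (C) this says that $E_R=\lim E_{\rm ave}$. At higher pressures the ratio $E_{\rm ave}/E_0$ need not keep its limiting value, but the theorem shows that it is still determined by the preceding part of the mass-radius curve. So is the proper radius $\int_0^Re^{\lambda/2}dr$. Stability is not used, and the conclusion holds beyond the maximum mass.

Our result does not support the exclusion of category (C) in \cite{Negi}. A relation between $E_0$ and $E_R$ in such a solution is a consequence of the field equations and is compatible with the matching condition $m(R)=M$. Category (C) is in fact the case in which we need no information beyond the exterior data.

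Category (B) is reached indirectly. If the theorem applies for every $P_*$, the regular sequence determines the entire EOS. Eq.(\ref{inward}) then determines a configuration of the same matter with a singular centre from its own $M$ and $R$.

The range $(0,P_*]$ in the theorem cannot be enlarged, because changing $E(P)$ above $P_*$ changes none of the stars used as data. The theorem concerns exact data, and we have not estimated the effect of measurement errors. We also leave open the case of vanishing surface density when the EOS near zero pressure is neither known nor asymptotically polytropic with $n<5$. Case (ii) restricts what can happen there: two different EOSs with the same mass-radius curve would have to differ at arbitrarily small pressures.

\end{document}
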